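\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newcommand{\Zb}{\boldsymbol{Z}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{A Short Proof of the Capacity Formula for Burst Noise-Erasure Channels With and Without Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The noise-erasure channel of Song, Alajaji and Linder, in which one stationary ergodic process causes both errors and erasures, is revisited. Its capacity formula, and the fact that feedback leaves the capacity unchanged, are proved together from the definition of capacity. The decoder reconstructs the noise that each codeword would have required and scores it over sliding windows of fixed length. The ergodic theorem controls the score of the transmitted codeword, and the inequality of arithmetic and geometric means controls the other scores. The converse is a count of output words followed by Fano's inequality. No use is made of quasi-symmetry, information stability, a general coding theorem or the Shannon--McMillan--Breiman theorem. An application to feedback under an input cost is also given.
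\end{abstract}

\section{Introduction}
A transmitted symbol may be lost, as in the binary erasure channel, or altered, as in the binary symmetric channel. Song, Alajaji and Linder~\cite{Song} introduced the $q$-ary noise-erasure channel (NEC) to describe links on which both effects occur with memory. They determined its capacity with and without feedback. We give a short and elementary proof of their result under the same hypotheses.

\subsection{Erasure and additive noise channels with memory}
Two special cases came first. A $q$-ary channel with stationary ergodic erasures of probability $\varepsilon$, and no errors, has capacity $(1-\varepsilon)\log q$, and feedback does not raise it (see, e.g.,~\cite{LiHan}). A modulo-$q$ additive channel with stationary ergodic noise has capacity $\log q$ minus the entropy rate of the noise. Alajaji~\cite{Alajaji} showed that feedback does not increase the capacity of additive channels, whatever the noise process, and Loyka and Charalambous~\cite{Loyka} treated the compound case.

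\subsection{NEC model and earlier proofs}
Let $q\ge2$, let $\cQ=\{0,\dots,q-1\}$, and let $e\notin\cQ$ be the erasure symbol. Given a function $h:\cQ\times\cQ\to\cQ$, the NEC maps the input $X_i\in\cQ$ to
\begin{equation}\label{eq:nec}
Y_i=\begin{cases}h(X_i,Z_i)&\text{if }Z_i\ne e,\\ e&\text{if }Z_i=e.\end{cases}
\end{equation}
The noise-erasure process $\Zb=\{Z_i\}_{i\ge1}$ takes values in $\cQ\cup\{e\}$. It is stationary, ergodic and independent of the message.

The proof in~\cite{Song} starts from the assertion that the NEC is information stable, so that Dobrushin's coding theorem~\cite{Dobrushin} expresses its capacity through block mutual information. Two lemmas then show that the $n$-fold transition matrix is quasi-symmetric, and the capacity formula for such matrices is evaluated by summing over erasure patterns. Feedback is handled by a separate letter-by-letter converse, supported by a further lemma and its corollary.

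We know of no other proof written for the NEC, but two general methods apply to it. One can use the Verd\'u--Han formula~\cite{VerduHan}, as was done for additive noise in~\cite{Alajaji}. Identifying the limit of the information density then calls for the Shannon--McMillan--Breiman theorem, for both $\Zb$ and its erasure pattern. Alternatively, one can use Kim's coding theorem~\cite{Kim}. Its proof decomposes the process of noise blocks into ergodic modes and, following Gallager~\cite[Sec.~9.8]{Gallager}, builds codewords that pass through each mode in turn.

\subsection{Contributions}
We prove Theorems~1 and~2 of~\cite{Song} through the single chain
\begin{equation}\label{eq:chain}
\sup_{k\ge1} c_k\;\le\; C\;\le\; C_{FB}\;\le\;\lim_{n\to\infty}c_n ,
\end{equation}
where $C$ and $C_{FB}$ are the capacities without and with feedback, and $c_k$ is the capacity formula with $k$-block entropies in place of entropy rates. The main simplification lies in the first inequality. We score noise words over all windows of a fixed length $k$, so the logarithm of the score is an ordinary ergodic sum. This removes the need for an equipartition theorem or an ergodic decomposition. There is also no optimization over input distributions, and one converse serves both theorems.

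The individual devices are classical. Random coding with a likelihood-ratio bound is due to Shannon~\cite{Shannon57}. Decoding with a metric other than the likelihood is studied in~\cite{Merhav}, and decoding by ranking noise words in~\cite{Duffy}. Finite-order approximation, Markov's inequality and the ergodic theorem are combined in Algoet and Cover's proof of the equipartition theorem~\cite{Algoet}. Splitting overlapping windows into residue classes and using convexity is Hoeffding's device for finitely dependent sums~\cite[Sec.~5]{Hoeffding}. Our converse adapts the additive noise arguments of~\cite{CoverPombra,Alajaji}. The contribution here is to combine these into a direct proof for the NEC.

Section~\ref{sec:prelim} fixes the definitions, and Sections~\ref{sec:nofb} and~\ref{sec:fb} contain the proof. Section~\ref{sec:cost}, which is not needed for that proof, applies the same decoder to input costs. Section~\ref{sec:concl} concludes.

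\section{Preliminaries}\label{sec:prelim}
\subsection{Non-feedback and feedback capacity}
Logarithms are to base $2$. We write $z_i^j=(z_i,\dots,z_j)$ and $z^n=z_1^n$. A stationary process $\Zb$ on a finite alphabet has entropy rate $\bar H(\Zb)=\lim_n H(Z^n)/n$.

\begin{definition}
In a code of length $n$ and rate $R\ge0$, the message $M$ is uniform on $\{1,\dots,\lceil2^{nR}\rceil\}$ and is estimated by a function of $Y^n$, with error probability $P_e^{(n)}$. A feedback code has inputs $X_i=f_i(M,Y^{i-1})$, while a non-feedback code has inputs $X_i=f_i(M)$. A rate is achievable if some sequence of codes of that rate has $P_e^{(n)}\to0$. The suprema of the achievable rates are $C_{FB}$ and $C$, respectively.
\end{definition}

An encoder may ignore the feedback, so $0\le C\le C_{FB}$.

\subsection{Two classical facts}
Beyond elementary properties of probability and entropy, we use only the following.
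\begin{itemize}
\item \emph{Ergodic theorem}~\cite{Petersen}. If $\Zb$ is stationary and ergodic and $E|F(Z^k)|<\infty$, then $\frac1n\sum_{i=1}^nF(Z_i^{i+k-1})\to E[F(Z^k)]$ almost surely.
\item \emph{Fano's inequality}~\cite{CoverThomas}. Every code satisfies $(1-P_e^{(n)})\,nR\le 1+I(M;Y^n)$.
\end{itemize}

\section{NEC non-feedback capacity}\label{sec:nofb}
Throughout, $h$ satisfies the two invertibility conditions of~\cite{Song}.
\begin{itemize}
\item (S-I) For each $x\in\cQ$, the map $h(x,\cdot)$ is a permutation of $\cQ$. Its inverse is written $\tilde h(x,\cdot)$.
\item (S-II) For each $y\in\cQ$, the map $\tilde h(\cdot,y)$ is a permutation of $\cQ$.
\end{itemize}
We set $\tilde h(x,e)=e$ and apply $\tilde h$ to words letter by letter. Then~\eqref{eq:nec} gives
\begin{equation}\label{eq:getz}
Z^n=\tilde h(X^n,Y^n).
\end{equation}
The \emph{pattern} $\tilde z$ of a word $z$ is obtained by replacing each unerased letter with $0$. If $u(z)$ is the number of unerased letters, exactly $q^{u(z)}$ words have the same pattern as $z$. Note that $Y^n$ and $Z^n$ share the pattern $\tilde Z^n$.

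\begin{theorem}[{\cite[Theorem~1]{Song}}]\label{th:main}
With $\varepsilon=\Pr(Z_1=e)$ and $\tilde\Zb=\{\tilde Z_i\}_{i\ge1}$,
\[
C=(1-\varepsilon)\log q-\big[\bar H(\Zb)-\bar H(\tilde\Zb)\big].
\]
\end{theorem}

\begin{IEEEproof}
The right-hand side is the limit of
\[
c_k\triangleq(1-\varepsilon)\log q-\frac1k\big[H(Z^k)-H(\tilde Z^k)\big].
\]
The next two lemmas give the outer inequalities of~\eqref{eq:chain}.

\begin{lemma}\label{lem:direct}
$C\ge c_k$ for every $k\ge1$.
\end{lemma}

\begin{IEEEproof}
Fix $k$. Define the weight $L$ of a word of length $k$, and the score $S$ of a word of length $n\ge k$, by
\[
L(z^k)=q^{u(z^k)}\Pr\big(Z^k=z^k\mid\tilde Z^k=\tilde z^k\big),
\qquad
S(z^n)=\prod_{i=1}^{n-k+1}L\big(z_i^{i+k-1}\big)^{1/k},
\]
with $L=0$ on patterns of probability zero.

\emph{The true noise has a large score.} We have $L(Z^k)>0$ almost surely, and
$E[\log L(Z^k)]=k(1-\varepsilon)\log q-H(Z^k|\tilde Z^k)=kc_k$.
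By the ergodic theorem,
\begin{equation}\label{eq:true}
\tfrac1n\log S(Z^n)\to c_k\quad\text{almost surely.}
\end{equation}

\emph{An unrelated codeword has a small score.} Fix any output word $y^n$, let $V^n$ be uniform on $\cQ^n$, and put $\hat Z^n=\tilde h(V^n,y^n)$. The letters $\hat Z_i$ are independent. Each equals $e$ if $y_i=e$, and is otherwise uniform on $\cQ$ by~(S-II). Thus every window $\hat Z_i^{i+k-1}$ is uniform on the words with one fixed pattern. Averaging $L$ over these words cancels the factor $q^{u}$ and sums the conditional probabilities, so the mean weight of the window is at most $1$.

For $r=1,\dots,k$, let $S_r$ be the product of the weights of the windows of $\hat Z^n$ that start at positions $i\equiv r\pmod k$. These windows are disjoint, hence independent, so $E[S_r]\le1$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:false}
E\big[S(\hat Z^n)\big]=E\big[(S_1\cdots S_k)^{1/k}\big]\le E\Big[\frac{S_1+\dots+S_k}{k}\Big]\le1 .
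\end{equation}

\emph{The code.} Draw the $\lceil 2^{nR}\rceil$ codewords $V^n(m)$ uniformly from $\cQ^n$, independently of each other and of $(M,\Zb)$. Decode to a message $m$ that maximizes $S(\tilde h(V^n(m),Y^n))$. Condition on $M$, $V^n(M)$ and $Z^n$, which fixes $Y^n$. By~\eqref{eq:getz}, the true message has score $S(Z^n)$. Every other codeword is still uniform, so by~\eqref{eq:false} and Markov's inequality it scores at least as much with probability at most $1/S(Z^n)$. By the union bound, the error probability averaged over codebooks is at most
\begin{equation}\label{eq:error}
E\Big[\min\Big\{1,\frac{2^{nR}}{S(Z^n)}\Big\}\Big].
\end{equation}
If $R<c_k$, this tends to $0$ by~\eqref{eq:true} and bounded convergence. For each $n$, some codebook does at least as well as the average.
\end{IEEEproof}

\begin{lemma}\label{lem:converse}
$C_{FB}\le\lim_n c_n$.
\end{lemma}

\begin{IEEEproof}
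Take any feedback code. Given $M$, the noise $Z^n$ determines $Y^n$ by running the encoder and the channel. Conversely, given $M$, the output $Y^n$ determines $Z^n$ through $Z_i=\tilde h(f_i(M,Y^{i-1}),Y_i)$. Hence $H(Y^n|M)=H(Z^n|M)=H(Z^n)$. Since $\tilde Z^n$ is a function of $Y^n$,
\begin{equation}\label{eq:info}
I(M;Y^n)=H(Y^n|\tilde Z^n)+H(\tilde Z^n)-H(Z^n).
\end{equation}
Only $q^{u(Z^n)}$ output words have the pattern $\tilde Z^n$, so
\begin{equation}\label{eq:count}
H(Y^n|\tilde Z^n)\le E[u(Z^n)]\log q=n(1-\varepsilon)\log q .
\end{equation}
Therefore $I(M;Y^n)\le nc_n$, and Fano's inequality gives $(1-P_e^{(n)})R\le c_n+1/n$. If $P_e^{(n)}\to0$, then $R\le\lim_n c_n$.
\end{IEEEproof}

This proves~\eqref{eq:chain}. Since $\lim_n c_n\le\sup_k c_k$, all four of its terms are equal.
\end{IEEEproof}

\begin{obs}[Why the windows overlap]
Disjoint windows alone would fail for some ergodic processes. Let $q=2$, and let $\Zb$ repeat each of a sequence of independent fair bits twice, with a uniformly random starting phase. For $k=2$, the weight is $3/2$ on equal pairs and $1/2$ on unequal pairs. With probability $1/2$, all the windows $(Z_1,Z_2),(Z_3,Z_4),\dots$ straddle two independent bits. Their average log-weight then tends to $\frac12\log\frac34<0$, although $c_2>0$. The geometric mean over all $k$ alignments avoids this without any mixing assumption.
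\end{obs}

\begin{obs}[Effect of memory]
By Theorem~\ref{th:main}, the memoryless NEC with the same noise marginal has capacity $c_1$. Lemma~\ref{lem:direct} with $k=2$ gives
\[
C\ge c_2=c_1+\tfrac12\big[I(Z_1;Z_2)-I(\tilde Z_1;\tilde Z_2)\big]\ge c_1 .
\]
This is the bound derived in~\cite[Observation~3]{Song} from a separate subadditivity lemma.
\end{obs}

\section{NEC feedback capacity}\label{sec:fb}
\begin{theorem}[{\cite[Theorem~2]{Song}}]\label{th:fb}
Under the same hypotheses,
\[
C_{FB}=C=(1-\varepsilon)\log q-\big[\bar H(\Zb)-\bar H(\tilde\Zb)\big].
\]
\end{theorem}

\begin{IEEEproof}
$C_{FB}$ is one of the four equal terms in~\eqref{eq:chain}.
\end{IEEEproof}

\section{NEC capacity-cost function with feedback}\label{sec:cost}
The same argument applies to the cost problem of~\cite[Sec.~VI]{Song}. Let $C(\beta)$ and $C_{FB}(\beta)$ be the capacities when every transmitted word must satisfy $\sum_{i=1}^n x_i\le n\beta$. Suppose that $\Zb$ is a stationary irreducible Markov chain and that, for some $s\in\cQ$ and $\varepsilon'\in[0,1]$,
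\begin{equation}\label{eq:markov}
P_{Z_2|Z_1}(e|z)=\varepsilon'\quad\text{and}\quad P_{Z_2|Z_1}(z|s)=\frac{1-\varepsilon'}{q}\qquad\text{for all }z\in\cQ .
\end{equation}
Put $\beta^{lb}=[1-P_{Z_1}(s)]\frac{q-1}{2}$, which is positive.

Theorem~5 of~\cite{Song} asserts, for aperiodic chains of this kind, that $C_{FB}(\beta)>C(\beta)$ when $\beta^{lb}\le\beta<\frac{q-1}2$. The strict inequality needs a nondegeneracy assumption: independent uniform letters on $\cQ\cup\{e\}$ satisfy~\eqref{eq:markov}, yet give $C_{FB}=0$. Part~(b) below supplies a sufficient one, which for $q=2$ reads $P_{Z_1}(0)\ne P_{Z_1}(1)$.

\begin{theorem}\label{th:cost}
Under~\eqref{eq:markov}, the following hold.
\begin{itemize}
\item[(a)] $C_{FB}(\beta)=C$ for $\beta\ge\beta^{lb}$.
\item[(b)] If the matrix $A=[P_{Z_1}(\tilde h(x,y))]_{x,y\in\cQ}$ is nonsingular, then $C(\beta)<C$ for $0\le\beta<\frac{q-1}2$.
\end{itemize}
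\end{theorem}

\begin{IEEEproof}
(a) Theorem~\ref{th:fb} gives $C_{FB}(\beta)\le C$. For the reverse inequality, draw $V^n(m)$ as in Lemma~\ref{lem:direct} and use the feedback rule of~\cite{Song}: send $0$ at time $i\ge2$ if $Z_{i-1}=s$, and otherwise send $V_i(M)$. For each $m$, the decoder alternates this rule with~\eqref{eq:getz} to reconstruct the noise word $\hat Z^n$ that $m$ would have required. It maximizes the score $S(\hat Z^n)=\prod_{i=2}^n\ell(\hat Z_{i-1},\hat Z_i)$, where
\[
\ell(a,z)=q\Pr(Z_2=z\mid Z_1=a,\;Z_2\ne e)\quad\text{for }z\in\cQ,
\]
and $\ell(a,z)=1$ if $z=e$ or if the conditioning event is null.

By~\eqref{eq:markov}, the law of $\tilde Z_i$ given $Z^{i-1}$ depends only on $\tilde Z_{i-1}$, so $\bar H(\tilde\Zb)=H(\tilde Z_2|Z_1)$. Hence $\frac1n\log S(Z^n)$ tends almost surely to
\[
E[\log\ell(Z_1,Z_2)]=(1-\varepsilon)\log q-H(Z_2|Z_1)+H(\tilde Z_2|Z_1)=C .
\]
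Now fix $y^n$ and a wrong message $m$, and condition on $V^{i-1}(m)$. The $i$th factor equals $1$ if $y_i=e$ or $\hat Z_{i-1}=s$. Otherwise $\hat Z_i$ is uniform on $\cQ$ and the factor has mean $1$. So $E[S(\hat Z^n)]=1$, and the bound~\eqref{eq:error} applies and tends to $0$ for every $R<C$.

It remains to meet the cost constraint. Given $(M,Z^n)$, the inputs are independent and bounded, with means $\frac{q-1}2\mathbf 1\{Z_{i-1}\ne s\}$ for $i\ge2$. By Chebyshev's inequality and the ergodic theorem, $\frac1n\sum_{i\le n}X_i\to\beta^{lb}$ in probability. Fix $\delta\in(0,1)$. For block length $N$, run the code for $n=\lfloor(1-\delta)N\rfloor$ steps and then send zeros, switching to zeros earlier if the budget $N\beta$ would be exceeded. The constraint now always holds, and an early switch has vanishing probability. Thus $C_{FB}(\beta)\ge(1-\delta)C$, and we let $\delta\to0$.

(b) Nonsingularity forces $\varepsilon<1$, and $W=A/(1-\varepsilon)$ is doubly stochastic by (S-I) and (S-II). So for a law $p$ on $\cQ$, the law $pW$ is uniform only if $p$ is uniform, in which case $p$ has mean $\frac{q-1}2$. By compactness, there is $\eta>0$ such that $H(pW)\le\log q-\eta$ whenever $p$ has mean at most $\beta$. For a non-feedback code meeting the constraint, $p=\frac1n\sum_iP_{X_i}$ is such a law, and $X_i$ is independent of $Z_i$. By concavity of entropy,
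\[
H(Y^n|\tilde Z^n)\le\sum_{i=1}^nH(Y_i|\tilde Z_i)=(1-\varepsilon)\sum_{i=1}^nH(P_{X_i}W)\le n(1-\varepsilon)(\log q-\eta).
\]
Using this in place of~\eqref{eq:count} in the proof of Lemma~\ref{lem:converse} gives $C(\beta)\le C-(1-\varepsilon)\eta$.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
Both capacities of the NEC follow from two facts about the numbers $c_k$. A uniform random code, decoded with windows of length $k$, achieves every rate below $c_k$. No feedback code of length $n$ conveys more than $nc_n$ bits of information. The proof covers every stationary ergodic noise-erasure process and uses ergodicity once, for a function of finitely many letters.

\end{document}
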